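\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rnd}{\R^{n\times d}}
\newcommand{\hRnd}{\widehat{\Rnd}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\hbeta}{\hat{\beta}}
\newcommand{\TT}{\mathbf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title[Keys of Logarithmic Size]{Sorting based Permutation Invariant Embeddings\\ with Keys of Logarithmic Size}
\author{Claude}
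\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sorting based embedding of Balan, Haghani and Singh encodes an $n\times d$ matrix, up to row permutations, by $D$ sorted linear projections. We prove that $D=\lfloor d\log_2(2n)\rfloor$ generic projections make this encoder injective, and hence bi-Lipschitz. The best previous bound was $O(d\log n\log\log n)$, and more than $(d-1)\log_2n$ projections are known to be necessary. The optimal number is therefore $\Theta(d\log n)$, and it is asymptotic to $d\log_2n$ when $n$ and $d$ both grow. If the projections are required to retain a fraction $\varepsilon$ of the Hamming distance between inputs, the optimal number is asymptotic to $\frac{d}{1-\varepsilon}\log_2n$ in every dimension $d\geq2$. The proofs rest on an entropy inequality for vectors of polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

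A graph neural network attaches a vector in $\R^d$ to each of $n$ nodes, and the resulting matrix has to be read in a way that ignores the numbering of the nodes. Balan, Haghani and Singh \cite{BHS} cast this as an embedding problem. Let $\Sn$ be the group of $n\times n$ permutation matrices. For $X,Y\in\Rnd$ write $X\sim Y$ if $X=PY$ for some $P\in\Sn$. The quotient $\hRnd=\Rnd/\sim$ carries the metric
\[
\dist(\hat X,\hat Y)=\min_{P\in\Sn}\norm{X-PY},
\]
where $\norm{\cdot}$ is the Frobenius norm. A matrix $A=[a_1|\cdots|a_D]\in\R^{d\times D}$, called a \emph{key}, defines the encoder
\[
\beta_A:\Rnd\to\R^{n\times D},\qquad \beta_A(X)={\downarrow}(XA),
\]
where $\downarrow$ sorts each column in decreasing order. The key is \emph{universal} if the induced map $\hbeta_A$ on $\hRnd$ is injective. The main theorem of that paper \cite[Theorem 1.2]{BHS} makes three assertions about this encoder.
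\begin{enumerate}
\item[(a)] If $D=1+(d-1)n!$ and $A$ has full spark (any $d$ columns are linearly independent), then $A$ is universal.
\item[(b)] If $A$ is universal, then $\hbeta_A$ is bi-Lipschitz, and the largest singular value $s_1(A)$ is an upper Lipschitz constant.
\item[(c)] If $A$ is universal, then $B\circ\hbeta_A$ is bi-Lipschitz for almost every linear map $B:\R^{n\times D}\to\R^{2nd}$.
\end{enumerate}
Evaluating $\beta_A$ takes $O(nD(d+\log n))$ operations. By (b) and (c), the cost of a bi-Lipschitz embedding of this kind is governed by the following question.

\begin{prob}\label{prob1}
For $n,d\geq2$, determine the least number $D(n,d)$ of columns of a universal key for $\Rnd$.
\end{prob}

We also study a quantitative form of universality. Let $\rho(X,Y)$ be the least number of rows of $X$ that must be changed to obtain a row permutation of $Y$. This is the Hamming distance between the two multisets of rows. The definition applies to column vectors too, so $\rho(Xa_k,Ya_k)$ can be read from the $k^{th}$ columns of $\beta_A(X)$ and $\beta_A(Y)$. It never exceeds $\rho(X,Y)$. For $0<\varepsilon<1$, call a key \emph{$\varepsilon$-robust} if
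\[
\frac1D\sum_{k=1}^D\rho(Xa_k,Ya_k)\geq\varepsilon\,\rho(X,Y)\qquad\text{for all }X,Y\in\Rnd.
\]
Such a key is universal. Let $D_\varepsilon(n,d)$ be the least number of columns of an $\varepsilon$-robust key.

Our results are collected in the next theorem. A statement holds for a \emph{generic} key if it holds outside the zero set of a nonzero polynomial on $\R^{d\times D}$.

\begin{thm}\label{t1}
Let $n,d\geq2$.
\begin{enumerate}
\item (Universal keys) If $D\geq\lfloor d\log_2(2n)\rfloor$, then a generic key $A\in\R^{d\times D}$ is universal. For such a key $\hbeta_A$ is bi-Lipschitz, and so is $B\circ\hbeta_A$ for almost every linear map $B:\R^{n\times D}\to\R^{2nd}$.
\item (Robust keys) For every $D\geq1$, a generic key $A\in\R^{d\times D}$ satisfies, for all $X,Y\in\Rnd$,
\begin{equation}\label{eq:robust}
\sum_{k=1}^D\rho(Xa_k,Ya_k)\geq\bigl(D+1-d\log_2(2n)\bigr)\,\rho(X,Y).
\end{equation}
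\item (Optimality) For each $0<\varepsilon<1$, as $n\to\infty$,
\[
D_\varepsilon(n,d)=\frac{d}{1-\varepsilon}\bigl(\log_2n+O(\log\log n)\bigr),
\]
where the implied constant depends only on $\varepsilon$.
\end{enumerate}
\end{thm}

Dym, Wellershoff, Tsoukanis, Levy and Balan \cite[Theorem 5]{DWTLB} proved that no key is universal when $\lceil D/(d-1)\rceil\leq\log_2(2n)$. Together with part (1) this gives
\begin{equation}\label{eq:twosided}
(d-1)\lfloor\log_2(2n)\rfloor+1\ \leq\ D(n,d)\ \leq\ \lfloor d\log_2(2n)\rfloor.
\end{equation}
Thus $D(n,d)=\Theta(d\log n)$ uniformly in $n$ and $d$. The ratio of the two bounds tends to $1$ as $d\to\infty$, provided that $n$ also tends to infinity or is a power of two. For fixed $d$ we find the exact leading constant for robust keys, but not for universal keys; see Remark \ref{r:open}.

The proof allows the points to carry arbitrary weights, and it gives the following consequence for discrete tomography.

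\begin{cor}\label{c0}
Suppose the entries of $A\in\R^{d\times D}$ are algebraically independent over $\Q$.
\begin{enumerate}
\item If $D\geq\lfloor d\log_2(2n)\rfloor$, then two real signed measures on $\R^d$, each supported on at most $n$ points, are equal as soon as they have the same image under each map $z\mapsto\ip{a_k}{z}$.
\item If $d=2$, then every planar multiset of fewer than $2^{(D-1)/2}$ points is determined by its discrete X-rays in the directions $a_1^\perp,\ldots,a_D^\perp$, that is, by the number of its points on each line with one of these directions.
\end{enumerate}
\end{cor}

Section \ref{sec2} proves the entropy inequality, Theorem \ref{t:entropy}. Section \ref{sec3} applies it to the sorting based embedding. Part (2) of Theorem \ref{t1} and the universality claim in part (1) are proved in subsection \ref{ss:universal}, the Lipschitz claims in subsection \ref{ss:lip}, and part (3) in subsection \ref{ss:opt}. Corollary \ref{c0} is proved in subsection \ref{ss:cor}.

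{\bf Notations}. From here on $\log=\log_2$. We write $[d]=\{1,\ldots,d\}$ and $x_+=\max(x,0)$. For a finitely supported signed measure $\sigma$, let $\norm{\sigma}_1=\sum_z|\sigma(\{z\})|$, and let $\pi_a\sigma$ be its image under $z\mapsto\ip{a}{z}$. If $X$ has rows $x_1,\ldots,x_n$, put $\mu_X=\sum_i\delta_{x_i}$. Then
\begin{equation}\label{eq:rho}
\rho(X,Y)=\tfrac12\norm{\mu_X-\mu_Y}_1,\qquad \rho(Xa,Ya)=\tfrac12\norm{\pi_a(\mu_X-\mu_Y)}_1.
\end{equation}

\subsection{Prior Works}

Dym and Gortler \cite{DG} lowered the factorial bound of \cite{BHS} to $2nd+1$ for generic keys. Every full spark key with $(d-1)n+1$ columns is universal. This goes back to R\'enyi \cite{Renyi} for $d=2$; for general $d$ see \cite{HSW} and \cite[Theorem 4]{DWTLB}. Full spark alone cannot give a logarithmic bound, because the two sets of alternate vertices of a regular $2n$-gon have the same projections in $n$ directions.

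In the plane, Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y and \v{S}kovro\v{n} \cite{MPS} showed that $D$ generic X-rays determine every set of at most $2^{cD/\log D}$ points. Corollary \ref{c0}(2) removes the logarithm from this exponent. The question of higher dimensions was raised in \cite[Remark 6]{DWTLB}. It was answered by Lester and S{\o}rensen \cite{LS}, whose paper is the closest to ours. Sharpening an argument that Hair and Sahai had developed for list recovery of random linear codes, they proved
\[
D(n,d)=O(d\log n\log\log n).
\]
For $(n,d)=(1000,2)$ their best bound is $133$, while \eqref{eq:twosided} gives $21$. For $(n,d)=(100,20)$ their bound is $1751$, while \eqref{eq:twosided} gives $134\leq D(100,20)\leq152$.

The proofs in \cite{MPS} and \cite{LS} look for spanning trees with disjoint sets of colours in an edge-coloured graph, and the factor $\log\log n$ comes from that step. Our argument does not use such trees. Its model is the classical proof of the edge-isoperimetric inequality on the discrete cube by the chain rule for entropy.

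The unit distance problem for typical norms has a parallel history. Alon, Buci\'c and Sauermann \cite{ABS} removed a factor $\log\log n$ from a bound of Matou\v{s}ek and obtained $\frac d2n\log n$. They use rational linear independence of the edge vectors, which is not available here, since a projection does not constrain the length of an edge. Greilhuber, Schildkraut and Tidor \cite{GST} showed that the constant $\frac d2$ is sharp. The example in subsection \ref{ss:opt}, a cube added to an arithmetic progression, is adapted from their construction.

\section{An Entropy Inequality}\label{sec2}

In this section the entries of the key are indeterminates, and the data point is a random vector of polynomials. We expand this vector in one indeterminate at a time and reveal its coefficients from the top degree down. Each collision between projections is charged, at one of these expansions, to the decrease of a potential function.

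All random variables are defined on a finite probability space $(\Omega,\PP)$ and take values in arbitrary sets. The letters $H$ and $I$ denote Shannon entropy and mutual information, in bits. For any functional $\Psi$ of a random variable, $\Psi(W\,|\,U=u)$ is its value on the conditional probability space $\{U=u\}$, and
\[
\Psi(W\,|\,U)=\sum_u\PP(U=u)\,\Psi(W\,|\,U=u).
\]

\subsection{Truncated entropy}

Let $h(x)=-x\log x-(1-x)\log(1-x)$, and put $g(x)=h(\min(x,\frac12))$ for $x\geq0$. The function $g$ is continuous, and on $(0,\infty)$ it has a nonnegative, nonincreasing derivative. Define
\[
q(U)=1-\max_u\PP(U=u),\qquad \phi(U)=g(q(U)).
\]
Thus $\phi(U)=1$ when no value of $U$ has probability above $\frac12$, and $\phi(U)=H(U)$ when $U$ takes at most two values. If $S$ is a function of $T$, then $q(S)\leq q(T)$ and $\phi(S)\leq\phi(T)$.

\begin{lem}\label{l:phi}
The functional $\phi$ has the following properties.
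\begin{enumerate}
\item $\phi(U)\leq H(U)$.
\item $\phi(W)\leq\phi(W\,|\,U)+I(W;U)$.
\item If $S$ is a function of $T$, then for every random variable $R$,
\[
\phi(R,T)-\phi(R,S)\leq\phi(T\,|\,R)-\phi(S\,|\,R).
\]
\item $\phi(U)+\phi(W)-\phi(U,W)\geq\min\{1,\,2q(U),\,2q(W)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $q(U)\leq\frac12$, then $\phi(U)$ is the entropy of the indicator of a most likely value of $U$, so it is at most $H(U)$. Otherwise every value has probability below $\frac12$, and $H(U)\geq1$.

(2) Suppose first that $q(W)\leq\frac12$, and let $J$ be the indicator of a most likely value of $W$. Since $J$ is a function of $W$ with at most two values,
\[
\phi(W)=H(J)=\phi(J\,|\,U)+I(J;U)\leq\phi(W\,|\,U)+I(W;U).
\]
Now suppose that $q(W)>\frac12$, so that $\phi(W)=1$. Let $K_u\geq0$ be the relative entropy of the law of $W$ given $U=u$ with respect to the law of $W$. Since $I(W;U)=\sum_u\PP(U=u)K_u$, it suffices to show that $K_u+\phi(W\,|\,U=u)\geq1$ for every $u$.

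Put $x=q(W\,|\,U=u)$. The claim is clear if $x\geq\frac12$. If $x<\frac12$, some value of $W$ has conditional probability $1-x$, and its unconditional probability $b$ is below $\frac12$. The data processing inequality, applied to the indicator of this value, gives the first inequality in
\[
K_u+h(x)\geq(1-x)\log\frac1b+x\log\frac1{1-b}\geq\frac12\log\frac1{b(1-b)}\geq1.
\]
The second holds because $1-x>\frac12$ and $\frac1b>\frac1{1-b}$.

(3) The right side is an average of the nonnegative numbers $\phi(T\,|\,R=\xi)-\phi(S\,|\,R=\xi)$. If $q(R)\geq\frac12$, the left side is $1-1=0$ and we are done. Otherwise some value $\xi$ of $R$ has probability $p>\frac12$. Put $x=q(S\,|\,R=\xi)$ and $y=q(T\,|\,R=\xi)$, so that $x\leq y$. Values of $(R,S)$ or $(R,T)$ with $R\neq\xi$ have probability below $\frac12$, so they do not affect $\phi$. Hence
\[
\phi(R,S)=g(1-p+px),\qquad\phi(R,T)=g(1-p+py).
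\]
As $1-p+pv\geq v$ for $v\leq1$, and $g'$ is nonincreasing,
\[
\phi(R,T)-\phi(R,S)=p\int_x^yg'(1-p+pv)\,dv\leq p\,\bigl(g(y)-g(x)\bigr).
\]
The last expression is the term that $\xi$ contributes to the right side.

(4) The union bound gives $q(U,W)\leq q(U)+q(W)$. The function $g(a)+g(b)-g(a+b)$ is nondecreasing in $a$ and in $b$, because $g'$ is nonincreasing. So, with $x=\min\{\frac12,q(U),q(W)\}$, the left side of (4) is at least $2g(x)-g(2x)$. We must show that this is at least $2x$.

For $x\leq\frac14$, take two disjoint events of probability $x$. Their indicators have joint entropy $h(2x)+2x$, and by subadditivity this is at most $2h(x)$, as required. For $\frac14\leq x\leq\frac12$ the claim reads $2h(x)-1-2x\geq0$. This function is concave, it is nonnegative at $\frac14$ by the previous case, and it vanishes at $\frac12$.
\end{proof}

\subsection{Pairings and the splitting lemma}

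Collisions will be recorded by fractional matchings.

\begin{defn}
A \emph{pairing} on $\Omega$ is a symmetric function $\gamma:\Omega\times\Omega\to[0,\infty)$ such that $\sum_{\omega'}\gamma(\omega,\omega')\leq\PP(\omega)$ for every $\omega$. Its \emph{edges} are the ordered pairs on which it is positive. Its \emph{mass} $|\gamma|$ is the sum of all its values.
\end{defn}

A random variable $U$ \emph{changes} on the edge $(\omega,\omega')$ if $U(\omega)\neq U(\omega')$. Let $\gamma[U]$ be the total mass of the edges on which $U$ changes. Each such edge has an endpoint outside a fixed most likely fibre of $U$. By symmetry of $\gamma$,
\begin{equation}\label{eq:mass}
\gamma[U]\leq\min\{1,\,2q(U)\}.
\end{equation}
A pairing induces a pairing on each conditional space $\{U=u\}$: keep the edges with both endpoints in this fibre, and divide by $\PP(U=u)$. With our convention for conditioning, $\gamma[W\,|\,U]$ is then the mass of the edges on which $W$ changes and $U$ does not. Classifying edges by the first variable that changes gives the chain rule
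\begin{equation}\label{eq:chain}
\gamma[Z_1,\ldots,Z_r]=\sum_{i=1}^r\gamma[Z_i\,|\,Z_{<i}],\qquad Z_{<i}=(Z_1,\ldots,Z_{i-1}).
\end{equation}

For a random $d$-tuple $Z=(Z^1,\ldots,Z^d)$ define the potential
\[
\Theta(Z)=\sum_{j=1}^dH(Z^j)-\phi(Z).
\]
Lemma \ref{l:phi}(1) and subadditivity of entropy show that $\Theta(Z)\geq0$. The \emph{concatenation} of $d$-tuples $Z_1,\ldots,Z_r$ is the $d$-tuple $Z$ with components $Z^j=(Z_1^j,\ldots,Z_r^j)$.

\begin{lem}\label{l:split}
Let $Z$ be the concatenation of random $d$-tuples $Z_1,\ldots,Z_r$, and fix $j\in[d]$. Let $\gamma$ be a pairing such that, on each of its edges,
\begin{enumerate}
\item[(i)] $Z^j$ changes, and
\item[(ii)] if $i$ is the smallest index for which $Z_i$ changes, then $Z_i^j$ does not change.
\end{enumerate}
Then
\[
\Theta(Z)\geq|\gamma|+\sum_{i=1}^r\Theta(Z_i\,|\,Z_{<i}).
\]
\end{lem}

\begin{proof}
We use induction on $r$. For $r=1$ conditions (i) and (ii) are incompatible, so $\gamma=0$ and equality holds. Let $r\geq2$. Put $U=Z_1$, and let $W$ be the concatenation of $Z_2,\ldots,Z_r$.

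{\em Step 1. Reduction to two blocks.} On each fibre $\{U=u\}$ the induced pairing satisfies (i) and (ii) for $Z_2,\ldots,Z_r$. Apply the induction hypothesis there and average over $u$:
\[
\Theta(W\,|\,U)\geq|\gamma|-\gamma[U]+\sum_{i=2}^r\Theta(Z_i\,|\,Z_{<i}).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:two}
G:=\Theta(Z)-\Theta(U)-\Theta(W\,|\,U)\geq\gamma[U].
\end{equation}

{\em Step 2. A lower bound for $G$.} Put $R=U^j$ and $S=W^j$. For each $l\in[d]$,
\[
H(Z^l)-H(U^l)-H(W^l\,|\,U)=H(W^l\,|\,U^l)-H(W^l\,|\,U)=I(W^l;U\,|\,U^l)\geq0.
\]
Keeping only the term $l=j$, we obtain
\begin{equation}\label{eq:G1}
G\geq I(S;U\,|\,R)+\phi(U)+\phi(W\,|\,U)-\phi(U,W).
\end{equation}
Lemma \ref{l:phi} supplies three inequalities:
\begin{align*}
\phi(W\,|\,U)-\phi(U,W)&\geq\phi(S\,|\,U)-\phi(U,S),\\
\phi(U)-\phi(U,S)&\geq\phi(U\,|\,R)-\phi(U,S\,|\,R),\\
I(S;U\,|\,R)+\phi(S\,|\,U)&\geq\phi(S\,|\,R).
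\end{align*}
The first is property (3) with conditioning variable $U$, since $S$ is a function of $W$. The second is property (3) with conditioning variable $R$, since $U$ is a function of $(U,S)$. The third is property (2), applied on each fibre of $R$ and averaged. In the last two we also used that $R$ is a function of $U$. Inserting them in turn into \eqref{eq:G1} gives
\begin{equation}\label{eq:G2}
G\geq\phi(U\,|\,R)+\phi(S\,|\,R)-\phi(U,S\,|\,R).
\end{equation}

{\em Step 3. Comparison with the pairing.} Consider an edge on which $U$ changes. By (ii), $R$ does not change on it. By (i), $S$ must then change. So the edge lies inside one fibre of $R$, and both $U$ and $S$ change on it. Applying \eqref{eq:mass} on each fibre of $R$ yields
\[
\gamma[U]\leq\sum_\xi\PP(R=\xi)\min\{1,\,2q(U\,|\,R=\xi),\,2q(S\,|\,R=\xi)\}.
\]
By Lemma \ref{l:phi}(4) this is at most the right side of \eqref{eq:G2}. This proves \eqref{eq:two}.
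\end{proof}

\subsection{Vectors of polynomials}

Let $\TT=(t_{jk})$ be a $d\times D$ matrix of independent indeterminates, and let $\Q[\TT]$ be the ring of polynomials in these $dD$ variables.

\begin{thm}\label{t:entropy}
Let $Z:\Omega\to\Q[\TT]^d$ be a random vector, and let $\gamma_1,\ldots,\gamma_D$ be pairings. Suppose that, for each $k\in[D]$, every edge $(\omega,\omega')$ of $\gamma_k$ satisfies
\begin{equation}\label{eq:rel}
\sum_{l=1}^dt_{lk}\bigl(Z^l(\omega)-Z^l(\omega')\bigr)=0.
\end{equation}
Then
\[
\sum_{k=1}^D\gamma_k[Z]\leq\Theta(Z)=\sum_{j=1}^dH(Z^j)-\phi(Z).
\]
\end{thm}

\begin{proof}
We use induction on the number of indeterminates that occur in the values of $Z$, for all finite probability spaces at once. If none occurs, then \eqref{eq:rel} forces $Z(\omega)=Z(\omega')$ on every edge. The left side is then $0$, and $\Theta(Z)\geq0$.

Otherwise choose an indeterminate $t=t_{jk_0}$ that occurs, and expand
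\[
Z=Z_1t^{r-1}+Z_2t^{r-2}+\cdots+Z_r,
\]
where the random vectors $Z_i$ do not involve $t$. Fewer indeterminates occur in each $Z_i$ than in $Z$. A polynomial carries the same information as its list of coefficients, so we may identify $Z$ with the concatenation of $Z_1,\ldots,Z_r$.

Let $\gamma$ be the part of $\gamma_{k_0}$ carried by the edges on which $Z^j$ changes. Put $\gamma'_{k_0}=\gamma_{k_0}-\gamma$, and $\gamma'_k=\gamma_k$ for $k\neq k_0$. These are all pairings, and
\begin{equation}\label{eq:a}
\sum_k\gamma_k[Z]=|\gamma|+\sum_k\gamma'_k[Z].
\end{equation}

{\em Step 1. The edges of $\gamma$.} Take such an edge, and let $i$ be the smallest index for which $Z_i$ changes. Every component of $Z(\omega)-Z(\omega')$ has degree at most $r-i$ in $t$. Hence the coefficient of $t^{r-i+1}$ in \eqref{eq:rel}, with $k=k_0$, is $Z_i^j(\omega)-Z_i^j(\omega')$, and it must vanish. Thus Lemma \ref{l:split} applies to $\gamma$:
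\begin{equation}\label{eq:b}
\Theta(Z)\geq|\gamma|+\sum_{i=1}^r\Theta(Z_i\,|\,Z_{<i}).
\end{equation}

{\em Step 2. The remaining edges.} On an edge of $\gamma'_k$, no nonzero term of the sum in \eqref{eq:rel} has $t_{lk}=t$. Indeed, either $k\neq k_0$, or $k=k_0$ and $Z^j$ does not change. Comparing coefficients of powers of $t$, we see that \eqref{eq:rel} holds on this edge with any $Z_i$ in place of $Z$. So the induction hypothesis applies to $Z_i$ on each fibre of $Z_{<i}$, with the pairings induced by $\gamma'_1,\ldots,\gamma'_D$. Averaging over the fibres gives
\[
\Theta(Z_i\,|\,Z_{<i})\geq\sum_k\gamma'_k[Z_i\,|\,Z_{<i}].
\]
By \eqref{eq:chain}, the right sides add up over $i$ to $\sum_k\gamma'_k[Z]$. The theorem now follows from \eqref{eq:a} and \eqref{eq:b}.
\end{proof}

\section{Sorting based Embedding}\label{sec3}

\subsection{Generic keys}

We pass from real keys to indeterminates by a standard rank argument; compare the zero--one law in \cite{LS}.

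Fix $N\geq2$. A \emph{pattern} is a tuple $\Rc=(R_1,\ldots,R_D)$ of partitions of $[N]$. It defines a linear system for the unknowns $z_1,\ldots,z_N\in\R^d$:
\[
\ip{a_k}{z_i-z_{i'}}=0\qquad\text{whenever $i$ and $i'$ lie in the same block of $R_k$}.
\]
Let $M_\Rc(A)$ be the matrix of this system. Its entries are integer linear forms in the entries of $A$. Let $r_\Rc$ be the rank of $M_\Rc(\TT)$ over the field $\Q(\TT)$ of rational functions.

\begin{defn}
A key $A\in\R^{d\times D}$ is \emph{$N$-generic} if $\rank M_\Rc(A)=r_\Rc$ for every pattern $\Rc$.
\end{defn}

\begin{prop}\label{p:generic}
\
\begin{enumerate}
\item There is a nonzero polynomial $\Lambda$ with integer coefficients, of degree at most $dN^{ND+1}$, such that every key with $\Lambda(A)\neq0$ is $N$-generic.
\item Let $A$ be $N$-generic, and let $\Omega\subset\R^d$ have at most $N$ points. Then there is an injective map $Z:\Omega\to\Q[\TT]^d$ such that \eqref{eq:rel} holds for all $k\in[D]$ and $\omega,\omega'\in\Omega$ with $\ip{a_k}{\omega}=\ip{a_k}{\omega'}$.
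\end{enumerate}
\end{prop}

\begin{proof}
(1) For each pattern choose a nonzero minor of $M_\Rc(\TT)$ of order $r_\Rc$, a minor of order $0$ being $1$. Let $\Lambda$ be their product. There are at most $N^{ND}$ patterns, and each minor has degree at most $dN$. If $\Lambda(A)\neq0$, then $\rank M_\Rc(A)\geq r_\Rc$. The reverse inequality always holds, since the larger minors vanish identically.

(2) After adding points we may assume that $\Omega=\{z_1,\ldots,z_N\}$ has exactly $N$ elements. Let $R_k$ partition $[N]$ according to the value of $\ip{a_k}{z_i}$. Then $(z_1,\ldots,z_N)\in\ker M_\Rc(A)$. Let $K$ be the kernel of $M_\Rc(\TT)$ over $\Q(\TT)$. For $i\neq i'$, let $E_{ii'}$ be the integer matrix of the map $(y_1,\ldots,y_N)\mapsto y_i-y_{i'}$.

Suppose that $K\subset\ker E_{ii'}$. Then appending the rows of $E_{ii'}$ to $M_\Rc(\TT)$ leaves the rank equal to $r_\Rc$. After the substitution $\TT=A$, the enlarged matrix has rank at most $r_\Rc=\rank M_\Rc(A)$. Hence $\ker M_\Rc(A)\subset\ker E_{ii'}$, which contradicts $z_i\neq z_{i'}$.

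So each $K\cap\ker E_{ii'}$ is a proper subspace of $K$. Over an infinite field, finitely many proper subspaces cannot cover $K$. Therefore $K$ contains a tuple $(y_1,\ldots,y_N)$ of distinct vectors. Multiply it by a common denominator, and set $Z(z_i)=y_i$.
\end{proof}

\begin{rmk}\label{r:explicit}
A key with algebraically independent entries is $N$-generic for every $N$. By the Lindemann--Weierstrass theorem, an explicit example is $A_{jk}=e^{\sqrt{p_{jk}}}$, where the $p_{jk}$ are distinct primes. Integer keys work as well. By the Schwartz--Zippel lemma, a key with independent uniform entries in $\{1,\ldots,2dN^{ND+1}\}$ is $N$-generic with probability at least $\frac12$. For $N=2n$ and $D=\lfloor d\log(2n)\rfloor$, these entries have $O(nd\log^2n)$ bits.
\end{rmk}

\subsection{Construction of universal keys}\label{ss:universal}

\begin{thm}\label{t:measure}
Let $A\in\R^{d\times D}$ be $N$-generic. Let $\sigma$ be a real signed measure on $\R^d$ of total mass zero, supported on at most $N$ points. Then
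\[
\sum_{k=1}^D\norm{\pi_{a_k}\sigma}_1\geq(D+1-d\log N)\,\norm{\sigma}_1.
\]
\end{thm}

\begin{proof}
We may assume that $\norm{\sigma}_1=1$. Let $\Omega$ be the support of $\sigma$, with the probability $\PP=|\sigma|$.

Fix $k$. For each fibre $F\subset\Omega$ of the map $\omega\mapsto\ip{a_k}{\omega}$, let $p_F^+$ and $p_F^-$ be the total probabilities of the positive and of the negative atoms in $F$. If $\omega,\omega'\in F$ are atoms of opposite signs, put
\[
\gamma_k(\omega,\omega')=\frac{\PP(\omega)\PP(\omega')}{\max(p_F^+,p_F^-)}.
\]
Put $\gamma_k=0$ on all other pairs. Then $\gamma_k$ is a pairing, and
\[
|\gamma_k|=\sum_F2\min(p_F^+,p_F^-)=\sum_F\bigl(p_F^++p_F^--|p_F^+-p_F^-|\bigr)=1-\norm{\pi_{a_k}\sigma}_1.
\]

Let $Z$ be given by Proposition \ref{p:generic}(2). The edges of $\gamma_k$ satisfy \eqref{eq:rel}. They join distinct points and $Z$ is injective, so $\gamma_k[Z]=|\gamma_k|$. As $\sigma$ has total mass zero, no point of $\Omega$ has probability above $\frac12$, so $\phi(Z)=1$. Finally $H(Z^j)\leq\log N$ for each $j$. Theorem \ref{t:entropy} gives
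\[
D-\sum_{k=1}^D\norm{\pi_{a_k}\sigma}_1=\sum_{k=1}^D\gamma_k[Z]\leq d\log N-1.\qedhere
\]
\end{proof}

\begin{cor}\label{c:universal}
Every $2n$-generic key satisfies \eqref{eq:robust}. If $D\geq\lfloor d\log(2n)\rfloor$, every such key is universal.
\end{cor}

\begin{proof}
For \eqref{eq:robust}, apply Theorem \ref{t:measure} to $\sigma=\mu_X-\mu_Y$ with $N=2n$, and use \eqref{eq:rho}. If $D\geq\lfloor d\log(2n)\rfloor$, then $D+1-d\log(2n)>0$. When $\beta_A(X)=\beta_A(Y)$, the left side of \eqref{eq:robust} vanishes. Hence $\rho(X,Y)=0$, that is, $X\sim Y$.
\end{proof}

By Proposition \ref{p:generic}(1), this proves part (2) of Theorem \ref{t1} and the first claim of part (1).

\subsection{Bi-Lipschitz properties and dimension reduction}\label{ss:lip}

The rest of part (1) follows from Corollary \ref{c:universal} and the results (b) and (c) of \cite{BHS} quoted in the introduction.

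The lower Lipschitz constant given in \cite{BHS} needs $1+(d-1)n!$ columns, so we record one that is valid for every universal key. For $P=(P_1,\ldots,P_D)\in\Sn^D$ consider the linear map
\[
L_P(X,Y)=\bigl[\,(X-P_1Y)a_1\,|\cdots|\,(X-P_DY)a_D\,\bigr],
\]
and let $s^+(L_P)$ be its smallest nonzero singular value. The description of $\ker L_P$ used below is the universality test of \cite[Proposition 3.8]{BHS}, in the form given in \cite{LS}.

\begin{prop}\label{p:lip}
If $A$ is universal, then $a_0=2^{-1/2}\min_Ps^+(L_P)$ is a lower Lipschitz constant of $\hbeta_A$. If in addition $A$ has integer entries, then $a_0\geq(\sqrt2\,s_1(A))^{-2nd}$.
\end{prop}

\begin{proof}
Given $X$ and $Y$, the permutations that sort the columns of $XA$ and $YA$ provide a $P$ with $\norm{\beta_A(X)-\beta_A(Y)}=\norm{L_P(X,Y)}$. By universality, $\ker L_P$ is covered by the finitely many subspaces $V_Q=\{(X',Y'):X'=QY'\}$, $Q\in\Sn$. Hence it lies in one of them. The distance from $(X,Y)$ to this $V_Q$ is $2^{-1/2}\norm{X-QY}$, and the distance to $\ker L_P$ is at least as large. Therefore
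\[
\norm{L_P(X,Y)}\geq s^+(L_P)\,2^{-1/2}\norm{X-QY}\geq a_0\dist(\hat X,\hat Y).
\]
If $A$ has integer entries, so does the matrix of $L_P$. The product of the squares of its nonzero singular values is then a positive integer, because up to sign it is a coefficient of the characteristic polynomial of $L_P^TL_P$. There are at most $2nd$ of these singular values, and each is at most $\sqrt2\,s_1(A)$. Since $s_1(A)\geq1$, we get $s^+(L_P)\geq(\sqrt2\,s_1(A))^{1-2nd}$, and the last claim follows.
\end{proof}

\subsection{Optimality for robust keys}\label{ss:opt}

The lower bound in \eqref{eq:twosided} comes from a cube, each edge direction of which is invisible to $d-1$ columns of the key. Following the idea of \cite{GST}, we add a long arithmetic progression to the cube. Each edge direction then nearly defeats one more column.

\begin{prop}\label{p:lower}
Let $d\geq2$, let $A\in\R^{d\times D}$ be any key, and let $m\geq1$ be an integer with $2^m\leq n$. Then there are $X\not\sim Y$ in $\Rnd$ such that
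\[
\sum_{k=1}^D\rho(Xa_k,Ya_k)\leq\Bigl((D-dm)_++\frac{m2^m}{n}\Bigr)\rho(X,Y).
\]
\end{prop}

\begin{proof}
Appending zero columns if necessary, we may assume that $D\geq dm$.

{\em Step 1. Construction.} Split the first $dm$ columns into $m$ groups of $d$. In the $i^{th}$ group single out one column $b_i$, and choose $u_i\neq0$ orthogonal to the other $d-1$. Since $d\geq2$, there is a vector $w$ that lies on none of the lines $\R u_i$ and is orthogonal to none of the nonzero $b_i$. If $\ip{b_i}{u_i}=0$, put $v_i=u_i$. Otherwise let $v_i$ be the nonzero multiple of $u_i$ with $\ip{b_i}{v_i}=\ip{b_i}{w}$. For $L\geq1$ define the convolutions
\[
\tau=(\delta_0-\delta_{v_1})*\cdots*(\delta_0-\delta_{v_m}),\qquad\sigma_L=\tau*(\delta_0+\delta_w+\cdots+\delta_{(L-1)w}).
\]
They have integer weights and total mass zero, and $\norm{\tau}_1\leq2^m$.

{\em Step 2. The projections.} Projection commutes with convolution. So $\pi_a\sigma_L=0$ whenever $a$ is orthogonal to some $v_i$. Among the first $dm$ columns, this leaves only columns $b_i$ with $\ip{b_i}{v_i}=\ip{b_i}{w}=:c$. For such a column the identity
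\[
(\delta_0-\delta_c)*(\delta_0+\delta_c+\cdots+\delta_{(L-1)c})=\delta_0-\delta_{Lc}
\]
shows that $\norm{\pi_{b_i}\sigma_L}_1\leq2\cdot2^{m-1}$. No projection increases the norm, so
\begin{equation}\label{eq:proj}
\sum_{k=1}^D\norm{\pi_{a_k}\sigma_L}_1\leq m2^m+(D-dm)\norm{\sigma_L}_1.
\end{equation}

{\em Step 3. Choice of $L$.} No $v_i$ is parallel to $w$. Hence there is a linear functional $f$ with $f(w)=0$ and $f(v_i)\neq0$ for all $i$. Exactly one subset of $[m]$ maximizes $f$ on the corresponding sum of the $v_i$. Call this sum $x$. Then $\sigma_L$ has weight $\pm1$ at each of the points $x,x+w,\ldots,x+(L-1)w$, so $\norm{\sigma_L}_1\geq L$.

Since $\norm{\sigma_1}_1\leq2^m\leq n$, there is a largest $L$ with $\norm{\sigma_L}_1\leq2n$. As $\norm{\sigma_{L+1}-\sigma_L}_1\leq2^m$, this $L$ satisfies $\norm{\sigma_L}_1>2n-2^m\geq n$. The positive and negative parts of $\sigma_L$ are multisets of the same size, which is at most $n$. Adding common points to both, we obtain $X,Y\in\Rnd$ with $\mu_X-\mu_Y=\sigma_L\neq0$. The claim now follows from \eqref{eq:proj}, \eqref{eq:rho} and $\norm{\sigma_L}_1>n$.
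\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(3)]
By \eqref{eq:robust}, a generic key is $\varepsilon$-robust once $(1-\varepsilon)D\geq d\log(2n)$. This gives the upper bound.

For the lower bound put $m=\lfloor\log(\varepsilon n/\log n)\rfloor$, and let $n$ be so large that $m\geq1$. Then $m<\log n$, so $m2^m<\varepsilon n$. If $A\in\R^{d\times D}$ is $\varepsilon$-robust, Proposition \ref{p:lower} yields
\[
\varepsilon D<(D-dm)_++\varepsilon.
\]
Since $D\geq1$, this forces $D>dm$, and then $(1-\varepsilon)D>dm-\varepsilon>d(m-1)$. Finally $m-1\geq\log n-\log\log n-\log(1/\varepsilon)-2$.
\end{proof}

\begin{rmk}\label{r:open}
Two questions are not settled here. First, the matrices in Proposition \ref{p:lower} have nearly equal encodings, and not necessarily equal ones. So for fixed $d$, \eqref{eq:twosided} only places the limit points of $D(n,d)/\log n$ in $[d-1,d]$. For $d=2$ a construction in \cite{LS} raises the lower end to $5/\log12\approx1.395$. Second, the bound for integer keys in Proposition \ref{p:lip} is exponentially small. Distortion $O(n^2)$ is attained in \cite{DWTLB} with $D$ of order $n^2d$. We do not know whether distortion polynomial in $n$ is possible with $O(d\log n)$ columns.
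\end{rmk}

\subsection{Proof of Corollary \ref{c0}}\label{ss:cor}

By Proposition \ref{p:generic}(1), the key is $N$-generic for every $N$.

(1) Let $\sigma$ be the difference of the two measures. It is supported on at most $2n$ points. Its projections vanish, so its total mass is zero. Since $D+1-d\log(2n)>0$, Theorem \ref{t:measure} gives $\sigma=0$.

(2) The X-ray in the direction $a_k^\perp$ carries the same information as the image under $z\mapsto\ip{a_k}{z}$. Two nonempty multisets with the same X-rays have the same size $n$. If $n<2^{(D-1)/2}$, then $2\log(2n)<D+1$, and part (1) applies. \qed

\begin{thebibliography}{9}

\bibitem{ABS}
N.~Alon, M.~Buci\'c and L.~Sauermann, \emph{Unit and distinct distances in typical norms}, Geom. Funct. Anal. \textbf{35} (2025).

\bibitem{BHS}
R.~Balan, N.~Haghani and M.~Singh, \emph{Permutation invariant representations with applications to graph deep learning}, arXiv:2203.07546 (2022); Appl. Comput. Harmon. Anal. (2025).

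\bibitem{DG}
N.~Dym and S.~J.~Gortler, \emph{Low-dimensional invariant embeddings for universal geometric learning}, Found. Comput. Math. \textbf{25} (2025).

\bibitem{DWTLB}
N.~Dym, M.~Wellershoff, E.~Tsoukanis, D.~Levy and R.~Balan, \emph{Quantitative bounds for sorting-based permutation-invariant embeddings}, arXiv:2510.22186 (2025).

\bibitem{GST}
J.~Greilhuber, C.~Schildkraut and J.~Tidor, \emph{More unit distances in arbitrary norms}, arXiv:2410.07557 (2024).

\bibitem{HSW}
M.~Holler, A.~Schl\"uter and B.~Wirth, \emph{Dimension reduction, exact recovery, and error estimates for sparse reconstruction in phase space}, arXiv:2112.09743 (2021).

\bibitem{LS}
C.~G.~Lester and R.~H.~S{\o}rensen, \emph{How many sorted projections determine any $n$ points in $k$ dimensions?}, arXiv:2611.06470 (2026).

\bibitem{MPS}
J.~Matou\v{s}ek, A.~P\v{r}\'{\i}v\v{e}tiv\'y and P.~\v{S}kovro\v{n}, \emph{How many points can be reconstructed from $k$ projections?}, SIAM J. Discrete Math. \textbf{22} (2008), 1605--1623.

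\bibitem{Renyi}
A.~R\'enyi, \emph{On projections of probability distributions}, Acta Math. Acad. Sci. Hungar. \textbf{3} (1952), 131--142.

\end{thebibliography}

\end{document}
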